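\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=28mm]{geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\newcommand{\PAst}{\PAut_{\rm st}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The classification of non-standard cyclic codes}
\author{Claude}
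\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclic code of length $n$ is standard if each of its permutation automorphisms is an affine map of $\Z_n$. Feng, Hollmann, Li and Xiang classified the non-standard codes that are irreducible, non-degenerate and of length prime to the characteristic. We remove all three hypotheses: an arbitrary cyclic code over a finite field is non-standard if and only if the root multiplicities of its check polynomial satisfy one of six explicit conditions. When the first three conditions fail, we also determine the whole permutation automorphism group. As an application, we obtain the structure and order of this group for every irreducible cyclic code.

\medskip
\noindent{\it Keywords}: cyclic code, repeated-root code, permutation group, non-standard, regular cyclic subgroup.

\noindent{\it MSC (2020)}: 94B15, 20B25, 20C20.
\end{abstract}
\maketitle

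\section{Introduction}

Let $q$ be a power of a prime $p$, and index the coordinates of $\F_q^n$ by $\Z_n$. For a linear code $C\subseteq\F_q^n$, let $\PAut(C)$ be the group of coordinate permutations preserving $C$. The code is \emph{cyclic} if this group contains the shift $\sigma:x\mapsto x+1$. It is then an ideal of $\F_q[x]/(x^n-1)$ and is determined by its check polynomial $h(x)$. It is \emph{irreducible} if $h$ is irreducible, and \emph{non-degenerate} if $h$ divides no $x^m-1$ with $0<m<n$. Let $\AG(n)$ be the affine group of $\Z_n$ and put $\PAst(C)=\PAut(C)\cap\AG(n)$. A cyclic code is \emph{standard} if $\PAut(C)=\PAst(C)$, and \emph{non-standard} otherwise.

The expectation that most cyclic codes are standard goes back to Berger and Charpin \cite{BC,Ch}. The groups are known for binary codes with a primitive group \cite{BK}, for prime length \cite{GG}, and for various special families \cite{HMZ}. Feng, Hollmann, Li and Xiang \cite[Theorem 1.1]{FHLX} proved that, for $p\nmid n$, every non-standard non-degenerate irreducible code arises from five families by four constructions. They later found a normal form for these constructions and showed that the resulting lengths have density zero \cite{FHLX2}. In \cite[Section 7]{FHLX} they ask for a classification that includes reducible codes, degenerate codes and lengths divisible by $p$. They also ask for the groups themselves, even in the irreducible case.

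Two recent papers treat reducible codes with $p\nmid n$. Wu and Xiang \cite{WX} determine when all cyclic codes of one length share a non-affine automorphism, using the normality criterion for Schur rings of Evdokimov and Ponomarenko \cite{EP}. Zhang \cite{Zh} proves that a random cyclic code is standard with probability tending to one on average over the length. His proof descends to quotient codes and reduces the non-affine case to block translations, alternating groups and covers of simple groups, in order to bound its probability. This is the closest earlier work to our argument. In particular, for $p\nmid n$ our Lemmas~\ref{lem:cent} and~\ref{lem:shear} and the case analysis in Lemma~\ref{lem:comp} have counterparts there.

We give a necessary and sufficient condition that applies to every cyclic code. Write $n=p^kn'$ with $p\nmid n'$, and fix $\xi\in\overline{\F}_q$ of order $n'$. For $a\in\Z_{n'}$, let
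\[
\delta(a)\in\{0,1,\dots,p^k\}\quad\text{be the multiplicity of $\xi^{-a}$ as a root of $h(x)$.}
\]
We write $b\,\|\,n$ if $b\mid n$ and $\gcd(b,n/b)=1$. For $b\,\|\,n'$, the \emph{$b$-fibres} of $\delta$ are the functions $\delta_a(j)=\delta(a+jn'/b)$ on $\Z_b$, where $a\in b\Z_{n'}$. For $v\in\Z_{s^d-1}$, let $\wt_s(v)$ be the sum of the base-$s$ digits of the least non-negative residue of $v$.

\begin{thm}\label{thm:main}
A cyclic code $C$ of length $n$ over $\F_q$ is non-standard if and only if at least one of the following holds.
\begin{itemize}
\item[(A)] There are primes $r\ne p$ and $\ell$, with $r\ell\mid n$ and $r\ell\ne4$, such that every $a$ not divisible by $r$ satisfies $\delta(a+n'/\ell)=\delta(a)$ if $\ell\neq p$, and $p\mid\delta(a)$ if $\ell=p$.
\item[(B)] $8\mid n'$, and there is $c\in\Z_{n'}^*$ such that $\delta(ca)=\delta(a)$ for all even $a$, and $\delta(ca+n'/4)=\delta(ca-n'/4)=\delta(a)$ for all odd $a$.
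\item[(C)] Either $k\ge2$ and $p^k\ne4$; or $k\ge1$ and there is a nonzero $c\in\Z_{n'}$ such that $\delta(a+p^ic)\ge\delta(a)-p^{k-1}$ for all $a$ and $i$.
\item[(D)] There is $b\,\|\,n$, equal to $4$ or to a prime at least $5$, such that either $p\nmid b$ and every $b$-fibre is constant on $\Z_b\setminus\{0\}$, or $p\mid b$ and all values of $\delta$ lie in $\{0,1,b-1,b\}$.
\item[(E)] $(p,b)=(2,23)$ or $(3,11)$, $b\,\|\,n$, and there is $\epsilon=\pm1$ such that every $b$-fibre $\delta_a$ is constant on the squares and on the non-squares of $\Z_b^*$, with $\delta_a(\epsilon)\ge\delta_a(-\epsilon)$.
\item[(F)] There are a power $s$ of $p$ and $d\ge2$, with $s^d>4$ and $b=(s^d-1)/(s-1)$ dividing $n'$, and a homomorphism $u:\Z_{n'}\to\Z_{s^d-1}$ injective on the subgroup of order $b$, such that $\delta(a')\ge\delta(a)$ whenever
\[
a'\equiv a\pmod{n'/b},\qquad u(a')\ne0,\qquad \wt_s(p^iu(a'))\le\wt_s(p^iu(a))\ \text{ for all }i.
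\]
\end{itemize}
\end{thm}

By (C), if $p$ is odd and $p^2\mid n$, or if $p=2$ and $8\mid n$, then \emph{every} cyclic code of length $n$ is non-standard. So the expectation in \cite{FHLX}, that non-degenerate codes are generally standard even when $p\mid n$, fails on a set of lengths of positive density.

Conditions (D)--(F) express invariance under certain alternating, Mathieu and linear groups $L$, which we call \emph{elementary}. Examples~\ref{ex:alt}--\ref{ex:lin} give, for each of them, a degree, an integer $\iota(L)$, and a test in terms of $\delta$ for $L$ to preserve $C$.

\begin{thm}\label{thm:group}
Suppose that $C$ satisfies none of {\rm(A), (B), (C)}. Let $L_1,\dots,L_\nu$ be the maximal members, under inclusion, among the elementary groups preserving $C$. They are normal in $\PAut(C)$, commute pairwise and have pairwise coprime degrees. Moreover,
\[
\PAut(C)=L_1\cdots L_\nu\,\PAst(C),\qquad |\PAut(C):\PAst(C)|=\prod_{i=1}^\nu\iota(L_i).
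\]
\end{thm}

From this we deduce the group of every irreducible cyclic code (Theorem~\ref{thm:irr}). Our proofs do not use the main theorem of \cite{FHLX}, Aschbacher's theorem on classical groups, or new computer calculations. They depend on the classification of finite simple groups through Fact~\ref{fact:jones}.

Section~\ref{sec:pre} collects the tools. Section~\ref{sec:ex} constructs the automorphisms and proves the sufficiency of (A)--(F). Section~\ref{sec:proof} completes the proofs of both theorems, and Section~\ref{sec:app} treats irreducible codes.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We extend scalars to $\K=\overline{\F}_q$, which does not change $\PAut(C)$, and regard words as functions $\Z_n\to\K$. We identify $R=\la\sigma\ra$ with $\Z_n$ and write $R_m$ for its subgroup of order $m$. In $S_n$ the group $R$ is self-centralizing and has normalizer $\AG(n)$. Any $R$-invariant partition of $\Z_n$ is the set of cosets of a subgroup. This applies in particular to the orbits of a group normalized by $R$.

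Put $\chi_a(x)=\xi^{ax}$. For $0\le i\le p^k$, let $B_i$ be the span of the functions $\binom xj$ with $j<i$. The $B_i$ are the only shift-invariant spaces of functions on $\Z_{p^k}$, and
\[
C=\bigoplus_{a\in\Z_{n'}}B_{\delta(a)}\chi_a .
\]
Thus $\delta(a)$ is the multiplicity of $\xi^{-a}$ as an eigenvalue of $\sigma$ on $C$. A multiplier $x\mapsto\mu x$ preserves $C$ if and only if $\delta(\mu a)=\delta(a)$ for all $a$.

If $b\,\|\,n$, we identify $\Z_n$ with $\Z_b\times\Z_{n/b}$. For each code $B$ of length $n/b$ of the form $B_i\chi_a$, call $C_B=\{v\in\K^b:v\otimes B\subseteq C\}$ a \emph{slice} of $C$. Since $C=\sum_BC_B\otimes B$,
\begin{equation}\label{eq:slice}
g\times1\text{ preserves }C\iff g\text{ preserves every slice.}
\end{equation}
If $p\nmid b$, the slices are the spaces $\la\chi_{jn'/b}:\delta_a(j)\ge i\ra$. If $b=p^k$, they are the spaces $B_{\delta(a)}$.

\subsection{Group theoretic results}
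A \emph{component} of a finite group $X$ is a subnormal quasisimple subgroup. We use the following standard facts \cite[Sections 24 and 31]{As}. Distinct components commute. A component either lies in or centralizes any given normal subgroup. If $X$ has no components, its Fitting subgroup $F(X)$ contains its own centralizer. Finally, if $A\times B$ acts on an $r$-group $P$, where $B$ is an $r$-group and $A$ is an $r'$-group centralizing $C_P(B)$, then $A$ centralizes $P$ (Thompson's lemma). Schur multipliers and automorphism groups of simple groups are taken from \cite{Atlas}.

\begin{fact}[Jones \cite{Jo}]\label{fact:jones}
A primitive group of degree $b$ containing a $b$-cycle $\gamma$ is a subgroup of $\AG(b)$ with $b$ prime, or is $S_4$, or is almost simple with one of the following socles $T$:
\begin{itemize}
\item[(1)] $A_b$ with $b\ge6$;
\item[(2)] $\PSL_2(11)$ or $M_{11}$ with $b=11$, or $M_{23}$ with $b=23$;
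\item[(3)] $\PSL_d(s)$ on projective points, where $\la\gamma\ra$ is a Singer subgroup of $\PGL_d(s)$;
\item[(4)] $\PSL_2(8)$ with $b=9$, where $T\la\gamma\ra=\PGaL_2(8)$.
\end{itemize}
\end{fact}

Here $A_5$ is counted as $\PSL_2(4)$. All Singer subgroups are conjugate in $\PGL_d(s)=T\la\gamma\ra$, and the normalizer of each in $\PGaL_d(s)$ is induced by $\Gamma\mathrm L_1(s^d)$.

\begin{lemma}\label{lem:cent}
In cases {\rm(1)--(4)}, $C_{\Aut(T)}(\gamma)=\la\gamma\ra$ and $|\la\gamma\ra\cap T|\ge3$.
\end{lemma}
\begin{proof}
The centralizer of $\gamma$ in $S_b$ is $\la\gamma\ra$. We have $\Aut(T)=N_{S_b}(T)$ except for $A_6$, for $\PSL_2(11)$ in (2), and for $\PSL_d(s)$ with $d\ge3$. Outer automorphisms of $S_6$ change the cycle type of a $6$-cycle, and subgroups of order $11$ are self-centralizing in $\PGL_2(11)$.

Let $d\ge3$ and $s=r^f$ with $r$ prime. The inverse-transpose map for the trace form of $\F_{s^d}$ inverts $\gamma$. If an automorphism outside $\PGaL_d(s)$ centralized $\gamma$, then an element of $\PGaL_d(s)$ would invert $\gamma$. This would give $b\mid r^i+1$ for some $i\le fd/2$, contrary to $b>s^{d-1}+1$.

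Finally, in the four cases $|\la\gamma\ra\cap T|$ is at least $b/2$, $b$, $b/\gcd(d,s-1)$ and $3$, respectively. Each of these is at least $3$.
\end{proof}

The \emph{heart} of a permutation group of degree $b$ is the module $\one^\perp/(\one^\perp\cap\la\one\ra)$, where $\one\in\K^b$ is the all-one vector.

\begin{fact}[\cite{Mo,JLPW}]\label{fact:heart}
The heart is irreducible for $S_4$, for $A_b$ with $b\ge5$, for $\PSL_2(8)$ of degree $9$ and for $M_{11}$ of degree $11$. It is irreducible for $\PSL_2(11)$ of degree $11$ unless $p=3$, and for $M_{23}$ unless $p=2$; in these two cases it has two composition factors of equal dimension.

The modules induced from the linear characters of order $2$ of $S_4<\SL_3(2)$ and of $M_{10}<M_{11}$ are irreducible for $p\ge3$ and $p\ge5$, respectively. For $p=3$, the latter has composition factors of dimensions $5,5,1$.
\end{fact}

Suppose that $b$ is $4$ or a prime, and that a group containing a $b$-cycle has irreducible heart. Then its only submodules in $\K^b$ are the \emph{obvious} ones: $0$, $\la\one\ra$, $\one^\perp$ and $\K^b$. Indeed, $\K^b$ is the direct sum of $\la\one\ra$ and the heart if $p\nmid b$, and is uniserial if $p\mid b$.

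We let $\GL_d(s)$, $d\ge2$, act on $\F_{s^d}^*$ and hence on functions on this set. The next two results describe this module in the two kinds of characteristic.

\begin{fact}[Delsarte \cite{De}; Bardoe and Sin {\cite[Theorems A and C]{BS}}]\label{fact:BS}
Let $s$ be a power of $p$. For nonzero $v,v'\in\Z_{s^d-1}$, write $v'\preceq v$ if $v'\equiv v\pmod{s-1}$ and $\wt_s(p^iv')\le\wt_s(p^iv)$ for all $i$. The $\GL_d(s)$-module generated by the function $w\mapsto w^v$ is spanned by the functions $w^{v'}$ with $v'\preceq v$.
\end{fact}

\begin{lemma}\label{lem:cross}
Let $p\nmid s$, let $\chi:\F_s^*\to\K^*$ be a character, and let $M$ be the $\GL_d(s)$-module of functions with $v(cw)=\chi(c)v(w)$ for $c\in\F_s^*$. If $\chi\ne1$, then $M$ is irreducible. If $\chi=1$, its heart is irreducible.
\end{lemma}
\begin{proof}
The group $Q$ of transvections with a given axis is a $p'$-group. It fixes the axis pointwise and is regular on the remaining projective points. So each non-trivial character of $Q$ occurs once in $M$, and the normalizer of $Q$ permutes these characters transitively. The conjugates of $Q$ generate $\SL_d(s)$. Hence $\SL_d(s)$ acts non-trivially on exactly one composition factor of $M$.

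As $\SL_d(s)$ is transitive on $\F_{s^d}^*$, its fixed vectors are constant functions. If $\chi\ne1$, it therefore has no nonzero fixed vector in $M$ or in the dual of $M$, so $M$ is irreducible. Let $\chi=1$. Being generated by $p'$-elements, $\SL_d(s)$ acts trivially on any module whose composition factors are all trivial. The largest such submodule of $M$ is thus $\la\one\ra$, and dually the largest such quotient is $M/\one^\perp$. So the heart has no trivial submodule or quotient, and it is irreducible.
\end{proof}

\section{Examples of non-standard cyclic codes}\label{sec:ex}

For $mt\mid n$, let $W(m,t)$ be the group of all maps $x\mapsto x+\eta(x)$, where $\eta:\Z_n\to R_m$ has period $t$. It is abelian and normalized by $R$. Taking second differences of $\eta$ shows that, for $m,t>1$, it lies in $\AG(n)$ only when $m=t=2$.

\begin{lemma}\label{lem:shear}
Let $r\ne p$ be a prime divisor of $n$. If $g\in W(r,n/r)$ preserves $C$ and its function $\eta$ has least period $t$, then $W(r,t)$ preserves $C$. For a prime $\ell$ with $r\ell\mid n$, the group $W(r,\ell)$ preserves $C$ if and only if $\delta$ satisfies the requirement in {\rm(A)}.
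\end{lemma}
\begin{proof}
The eigenspaces of $R_r$ on $C$ are $C^{(i)}=\bigoplus_{a\equiv i\ (r)}B_{\delta(a)}\chi_a$, and $g$ commutes with $R_r$. On $C^{(i)}$, the map $v\mapsto v\circ g$ is multiplication by $\chi_i(\eta(x))$. This function is $1$ if $r\mid i$. Otherwise its translates separate the points of $\Z_t$, so they generate the algebra of all functions of period $t$. Hence $g$ preserves $C$ if and only if every $C^{(i)}$ with $r\nmid i$ is closed under multiplication by this algebra. This proves the first claim.

If $\ell\ne p$, the algebra for $t=\ell$ is generated by $\chi_{n'/\ell}$. If $\ell=p$, Lucas' theorem shows that $B_j$ is closed under multiplication by all functions of period $p$ exactly when $p\mid j$. The second claim follows.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $8\mid n'$ and $c\in\Z_n^*$. The non-affine permutation $g(x)=cx+\frac n2\binom x2$ preserves $C$ if and only if {\rm(B)} holds for $c$.
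\end{lemma}
\begin{proof}
The map $g$ is a multiplier composed with an element of $W(2,4)$, and its second difference is $n/2$. It preserves each $B_j$, and $\chi_a(g(x))=\chi_{ca}(x)(-1)^{a\binom x2}$. The function $(-1)^{\binom x2}$ is a combination of $\chi_{n'/4}$ and $\chi_{-n'/4}$ with nonzero coefficients. So $g$ preserves $C$ if and only if $\delta(ca)\ge\delta(a)$ for even $a$ and $\delta(ca\pm n'/4)\ge\delta(a)$ for odd $a$. These substitutions permute the even and the odd residues, respectively, so the inequalities force equality.
\end{proof}

\begin{lemma}\label{lem:rep}
If $k\ge2$ and $p^k\ne4$, then $C$ is non-standard. If $k\ge1$, the elements of $W(p,n')$ other than translations are non-affine, and one of them preserves $C$ if and only if the second alternative of {\rm(C)} holds.
\end{lemma}
\begin{proof}
On $\Z_{p^k}$, the shift and $W(p,p^{k-1})$ generate a $p$-group $P$. It fixes a complete flag of functions, which can only be $(B_i)$. By \eqref{eq:slice}, $P\times1$ preserves $C$. It is not affine if $k\ge2$ and $p^k\ne4$.

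An affine function $\Z_n\to R_p$ of period $n'$ is constant, so the affine elements of $W(p,n')$ are translations. Let $(\tau v)(x)=v(x+n/p)$ and $D=\tau-1$. Then $D^p=0$, the operator $D$ commutes with multiplication by functions on $\Z_{n'}$, and it maps $B_i\chi_a$ onto $B_{\max(i-p^{k-1},0)}\chi_a$. For $\eta:\Z_{n'}\to\F_p$, composition with $x\mapsto x+(n/p)\eta(x)$ is the operator $\exp(\eta\log\tau)$, with both series truncated at degree $p-1$. It preserves $C$ if and only if its logarithm $\eta\log\tau$ does.

Now $\log\tau$ is $D$ times an invertible polynomial in $\tau$, so the condition is $\eta DC\subseteq C$. This says that $\delta(a+c)\ge\delta(a)-p^{k-1}$ for all $a$ and every $c$ such that $\chi_c$ occurs in $\eta$. As $\eta$ varies, the sets of such $c$ are exactly the subsets of $\Z_{n'}$ closed under multiplication by $p$.
\end{proof}

The next three examples define the \emph{elementary groups}. Each such group $L$ has a \emph{degree} $b$. It is normalized by $R$ and centralized by $\sigma^b$, and it induces on $\Z_b$ a $2$-transitive group $T\not\le\AG(b)$. In each case $L=[L,R]$, and $R$ is the full preimage in $LR$ of the translation group of $\Z_b$. We let $\iota(L)$ be the number of $T$-conjugates of that translation group.

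\begin{example}[Alternating groups]\label{ex:alt}
Let $b\,\|\,n$ be $4$ or a prime at least $5$, and let $L=A_b\times1$. Then $\iota(L)$ is $3$ or $(b-2)!$, respectively. For $b=4$ we have $S_4\times1\le LR$. By Fact~\ref{fact:heart} and \eqref{eq:slice}, $L$ preserves $C$ if and only if all slices are obvious. This is condition (D).
\end{example}

\begin{example}[Golay groups]\label{ex:golay}
Let $b\,\|\,n$ and $L=T\times1$, where $T$ contains the shift of $\Z_b$ and $(p,b,T)$ is $(2,23,M_{23})$ or $(3,11,\PSL_2(11))$. Then $\iota(L)$ is $40320$ or $12$. For $\epsilon=\pm1$, let $Q_\epsilon\subset\K^b$ be spanned by the $\chi_{jn'/b}$ with $\epsilon j$ a nonzero square. The group $T$ contains the square multipliers, so by Fact~\ref{fact:heart} it preserves some $Q_\epsilon$. By $2$-transitivity the heart is indecomposable, so $T$ preserves only one of the two. Conjugation by $x\mapsto-x$ changes $\epsilon$. The submodules are $0$, $Q_\epsilon$, $\one^\perp$ and their sums with $\la\one\ra$. Thus $L$ preserves $C$ if and only if (E) holds for $\epsilon$.

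If $p=3$, $11\,\|\,n$ and $n$ is even, we also include the groups $L\cong M_{11}$ that contain $R_{11}$, commute with $\sigma^{11}$ and have orbits of length $22$. Here $\iota(L)=144$. These are the groups $M_{11}$ of monomial automorphisms of the cyclic ternary Golay codes, with a change of sign acting as translation by $n/2$. The monomial module has no trivial submodule or quotient. Hence its proper nonzero submodules are one $Q_\epsilon$ and $Q_\epsilon+\la\one\ra$. A slice belonging to $\delta_a$ must be invariant under the monomial action for odd $a$, and under the permutation action for even $a$. So $L$ preserves $C$ if and only if (E) holds with $\delta_a(\epsilon)\ge\delta_a(0)\ge\delta_a(-\epsilon)$ for odd $a$, and $\delta_a(1)=\delta_a(-1)$ for even $a$.
\end{example}

\begin{example}[Linear groups]\label{ex:lin}
Let $d\ge2$, $s^d>4$, and suppose that $b=(s^d-1)/(s-1)$ divides $n$. Let $\phi:\F_{s^d}^*\to\Z_n$ be a homomorphism that is onto modulo $b$, so that $\phi^{-1}(b\Z_n)=\F_s^*$. Then
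\begin{equation}\label{eq:lin}
g(\phi(w)+z)=\phi(gw)+z\qquad(w\in\F_{s^d}^*,\ z\in b\Z_n)
\end{equation}
defines an action of $\GL_d(s)$ on $\Z_n$, in which $\F_{s^d}^*$ acts by translations. Let $L$ be the image of $\SL_d(s)$. Then $LR$ contains the image of $\GL_d(s)$. We call $L$ elementary when $s$ is a power of $p$, and then $\iota(L)=|\GL_d(s)|/(d(s^d-1))$.

In that case $L$ acts on the factor $\Z_{n'}$ only. Define $u$ by $\chi_a(\phi(w))=w^{u(a)}$. By duality, $\phi\mapsto u$ is a bijection onto the homomorphisms allowed in (F). Composition with $\phi$ maps the module $\la\chi_{a'}:a'\equiv a\ (\mathrm{mod}\ n'/b)\ra$ isomorphically onto $\la w^v:v\equiv u(a)\ (\mathrm{mod}\ s-1)\ra$. By Fact~\ref{fact:BS} and \eqref{eq:slice}, $L$ preserves $C$ if and only if (F) holds for $u$.
\end{example}

Each of (A)--(F) therefore makes $C$ non-standard.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:group}}\label{sec:proof}

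Throughout this section $G=\PAut(C)$, and \textbf{none of (A), (B), (C) holds}. In particular, $k\le1$ or $p^k=4$. We first treat nilpotent subgroups, then subgroups without components, and finally the components of $G$.

\begin{lemma}\label{lem:conj}
If $g\in G$ and $g\sigma g^{-1}\in\AG(n)$, then $g\in\AG(n)$.
\end{lemma}
\begin{proof}
We may assume that $g(0)=0$. Write $g\sigma g^{-1}(x)=\mu x+c$. This map is an $n$-cycle, so $c$ is a unit and $\mu\equiv1$ modulo every prime divisor of $n$, and also modulo $4$ if $4\mid n$ \cite{HD}. The residues $\mu$ with this property form a cyclic group, whose subgroup of order $m$ is $1+R_m$. The multiplier $\mu$ lies in $G$.

If an odd prime $r$ divides the order of $\mu$, then $r^2\mid n$ and $G$ contains $x\mapsto x+(n/r)x$. This gives (C) if $r=p$, and (A) by Lemma~\ref{lem:shear} otherwise. So $\mu$ has $2$-power order. If $\mu\ne1$, then $8\mid n$ and hence $p\ne2$. If the order is at least $4$, the multipliers $1\pm n/4$ lie in $G$, and (B) holds with $c=1$. If $\mu=1+n/2$, then
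\[
g(x)=c(1+\mu+\dots+\mu^{x-1})=cx+\tfrac n2\tbinom x2,
\]
and (B) holds by Lemma~\ref{lem:quad}. Hence $\mu=1$ and $g(x)=cx$.
\end{proof}

\begin{lemma}\label{lem:nil}
Let $r$ be a prime, let $n=r^jm$ with $r\nmid m$, and let $N\le G$ be an $r$-group normalized by $R$. Then $N\le\AG(r^j)\times1$, and $N\le R$ if $r$ is odd. Hence every nilpotent subgroup of $G$ normalized by $R$ is affine.
\end{lemma}
\begin{proof}
The $r$-group $P=NR_{r^j}$ is normalized by $R$, so its orbits are the cosets of $R_{r^j}$. Thus $C_P(R_{r^j})\le W(r^j,m)$. Suppose that this centralizer contains a non-translation. Subtracting $\eta(0)$ and taking a power, we obtain a non-translation in $G\cap W(r,m)$. This gives (A) by Lemma~\ref{lem:shear} if $r\ne p$, and (C) by Lemma~\ref{lem:rep} if $r=p$. So $C_P(R_{r^j})=R_{r^j}$. By Thompson's lemma $R_m$ centralizes $P$, and hence $P\le S_{r^j}\times1$.

Put $P_0=P\cap\AG(n)$. If $P_0\ne P$, choose $g\in N_P(P_0)\setminus P_0$. Then $g\sigma g^{-1}\in P_0R_m\le\AG(n)$, contrary to Lemma~\ref{lem:conj}. So $P$ is affine. If $r$ is odd and $P\ne R_{r^j}$, then $r^2\mid n$ and $P$ contains the multiplier $1+n/r$. This was excluded in the proof of Lemma~\ref{lem:conj}.
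\end{proof}

\begin{lemma}\label{lem:two}
Let $Y$ be a permutation group on $\Z_{2^j}$ that has no components and is not a $2$-group. Suppose that a Sylow $2$-subgroup $P$ of $Y$ contains the shift and lies in $\AG(2^j)$. Then either $j=2$ and $Y=S_4$, or $j=3$ and $Y$ is $\GL_2(3)$ acting on nonzero vectors.
\end{lemma}
\begin{proof}
We use induction on $j$. Take minimal blocks of size greater than $1$, allowing the whole set, and let $K$ be the kernel of the action on these blocks. Then $K\ne1$, so $F(K)\ne1$. By Fact~\ref{fact:jones}, the blocks have size $2$ or $4$.

Suppose that they have size $4$. Then $F(K)$ induces the regular four-group on each block, and $F(K)\le P$. So $F(K)$ contains a map $x\mapsto\mu x+c$ with $c=2^{j-2}$ and $\mu\equiv3\pmod4$. If $j\ge3$, then $c$ is even, so this map has a fixed point and induces a transposition on the block of that point. This is impossible, so $j=2$ and $Y=S_4$.

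Suppose that the blocks have size $2$. Then $K\le P$, so $K$ consists of maps $x\mapsto x+2^{j-1}(\alpha x+\beta)$ and $|K|\le4$. A component of $Y/K$ would therefore lift to a component of $Y$. By induction, $Y/K$ is $S_4$ or $\GL_2(3)$. Neither group preserves the partition into even and odd residues. If $|K|=4$, the fixed sets of elements of $K$ would make this partition invariant. So $|K|=2$.

If $Y/K=\GL_2(3)$, the preimage of $Q_8$ has order $16$. It contains the square of the shift, of order $8$, and admits an automorphism of order $3$. But a group of order $16$ with a cyclic subgroup of index $2$ has no such automorphism. So $Y$ is a double cover of $S_4$ with an element of order $8$ and with point stabilizer $S_3$. The only such cover is $\GL_2(3)$, and its faithful transitive actions of degree $8$ are equivalent under automorphisms.
\end{proof}

\begin{lemma}\label{lem:sol}
Let $n=2^jm$ with $m$ odd, and let $R\le X\le G$, where $X$ has no components. Then either $X\le\AG(n)$, or
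\[
Y\times1\le X\le Y\times\AG(m)
\]
with $Y$ as in Lemma~\ref{lem:two}. In the second case $Y'\times1$ is elementary of degree $4$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nil}, $R_m$ centralizes $F(X)$. So $R_m\le F(X)$, and by the same lemma $R_m$ is the odd part of $F(X)$. Hence $R_m$ and $H=C_X(R_m)$ are normal in $X$. The kernel of $H$ on $\Z_{2^j}$ lies in $W(m,2^j)$, so it equals $R_m$ by Lemma~\ref{lem:nil}. The induced group $Y=H/R_m$ has no components. The preimage of a Sylow $2$-subgroup of $Y$ containing the shift is nilpotent and contains $R$, so it is affine. If $Y$ is a $2$-group, then $H\le\AG(n)$, and Lemma~\ref{lem:conj} gives $X\le\AG(n)$.

Otherwise Lemma~\ref{lem:two} applies. Both $Y/Y'$ and the Schur multiplier of $Y$ are $2$-groups, so $H=Y_1\times R_m$ with $Y_1\cong Y$ characteristic in $H$. The stabilizer $S_3$ of a point of $\Z_{2^j}$ has no non-trivial homomorphism to $R_m$. So $Y_1$ has orbits of length $2^j$, and $Y_1=Y\times1$. The group $Y$ is self-normalizing in $S_{2^j}$. For $\GL_2(3)$, this is because it is the regular group $Q_8$ extended by a self-normalizing subgroup $S_3$ of $\Aut(Q_8)\cong S_4$. Therefore $X\le Y\times\AG(m)$.

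If $Y=S_4$, we are in Example~\ref{ex:alt}. Let $Y=\GL_2(3)$. Then $8\mid n$, so $p\ne2$. If $p\ne3$, Lemma~\ref{lem:cross} shows that the four odd characters of $\Z_8$ span an irreducible module. Each slice then contains all or none of them, so (B) holds with $c=1$. Thus $p=3$, and we are in Example~\ref{ex:lin}.
\end{proof}

\begin{lemma}\label{lem:comp}
Every component $L$ of $G$ is elementary.
\end{lemma}
\begin{proof}
\emph{Step 1: $R$ normalizes $L$.}
Let $E$ be the product of the $R$-conjugates of $L$. Every normal subgroup of $ER$ either contains or centralizes $E$. In a maximal chain of block systems of $ER$, we can therefore find consecutive members, the cosets of $R_v$ and of $R_{vb}$, with the following property: $E$ centralizes the kernel on the first and lies in the kernel on the second. In particular, $E$ centralizes $R_v$.

The stabilizer of the block $\Delta=R_{vb}$ is primitive on $\Delta/R_v$, and $\sigma^{n/vb}$ induces a $b$-cycle $\gamma$ there. The group $E$ induces a non-trivial normal subgroup that is a product of quasisimple groups. By Fact~\ref{fact:jones}, this is the simple socle $T$, and exactly one conjugate of $L$ acts non-trivially on $\Delta/R_v$. The other conjugates fix each coset of $R_v$ in $\Delta$ and commute with $R_v$. They induce abelian groups on $\Delta$, so they fix $\Delta$ pointwise. The supports of the conjugates thus partition $\Z_n$, and they are the residue classes modulo some $t$. We may assume that $L$ has support $t\Z_n$, and then $T=L/Z(L)$.

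The element $\sigma^t$ induces an automorphism $\alpha$ of $T$ with $\alpha^{n/vbt}=\gamma$. By Lemma~\ref{lem:cent}, $\la\alpha\ra=\la\gamma\ra$, and hence $\gcd(b,n/vbt)=1$. So $Z=\la\sigma^{tb}\ra$ centralizes $T$, and therefore the perfect group $L$. The $b$ orbits of $Z$ on $t\Z_n$ correspond to the points of $\Delta/R_v$.

An element of $L\la\sigma^t\ra$ that fixes these $b$ orbits centralizes $T$, and hence $L$. It acts on each orbit as an element of $Z$, and the transitivity of $L$ shows that this element is the same on every orbit. Consequently, the elements of $L$ that induce powers of $\gamma$ act on $t\Z_n$ as translations. By Lemma~\ref{lem:cent}, $W(m,t)\le E$ for some $m\ge3$. Lemma~\ref{lem:nil} now forces $t=1$.

\smallskip
\emph{Step 2: the orbits of $L$.}
Put $X=LR$. By Step 1, the kernel of $X$ on $\Z_b$ is the central subgroup $Z=b\Z_n$, which contains $Z(L)$. The stabilizer $X_0$ of the class $b\Z_n$ acts on it by translations, so we have a homomorphism $\lambda:X_0\to Z$. Put $L_0=L\cap X_0$ and $\Lambda=\lambda(L_0)$. The orbits of $L$ are the cosets of $R_e$, where $e=b|\Lambda|$. If $\Lambda$ is trivial, then $R_b$ maps bijectively to $\Z_b$, so $b\,\|\,n$ and $L=T\times1$.

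We have $L\le Z\wr S_b$. The sum of the $b$ base coordinates is a homomorphism to $Z$, and it is trivial on the perfect group $L$. Hence the exponent of $Z(L)$ divides $b$.

We claim that
\begin{equation}\label{eq:pfree}
p\nmid b\implies p\nmid e.
\end{equation}
If $p\nmid b$, each $l\in L$ commutes with $R_{p^k}$. So on $\Z_{p^k}\times\Z_{n'}$ it has the form $(x,y)\mapsto(x+\eta_l(y),\bar l(y))$. Let $D=\tau-1$ for a generator $\tau$ of $R_{p^k}$. The slices of length $n'$ are the spaces $D^{i-1}C\cap\ker D$, so $\bar l$ preserves them. By \eqref{eq:slice}, $1\times\bar l\in G$. Hence $(x,y)\mapsto(x+\eta_l(y),y)$ lies in $G\cap W(p^k,n')$, and $\eta_l$ is constant by Lemma~\ref{lem:nil}. Now $l\mapsto\eta_l$ is a homomorphism to an abelian group, so it is trivial. Thus $e\mid n'$, as claimed.

\smallskip
\emph{Step 3: the cases of Fact~\ref{fact:jones}.}
In case (1) we have $|Z(L)|\le2$. For $b=7$ this follows from Step 2. For $b=6$, the element $\sigma$ centralizes $Z(L)$, whereas odd permutations invert the $3$-part of the multiplier. So $L_0$ is the perfect group $A_{b-1}$ or $2.A_{b-1}$, and $\Lambda$ is trivial.

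In case (2) we have $Z(L)=1$, and $L_0$ is $A_5$, $M_{10}$ or $M_{22}$. So $\Lambda$ is trivial, except that $|\Lambda|=2$ is possible for $M_{11}$. In case (4) we have $Z(L)=1$ and $L_0=2^3{:}7=[L_0,X_0]$, so $\Lambda$ is trivial.

In case (3), $|Z(L)|$ is prime to $s$, so $L$ is a quotient of $\SL_d(s)$. If $(d,s)=(3,2)$, then $L_0=S_4$ and $|\Lambda|\le2$. Set aside the possibility that $(d,s)=(3,2)$ and $|\Lambda|=2$. We show that otherwise $L$ acts as in \eqref{eq:lin}.

Identify $\Z_b$ with $\F_{s^d}^*/\F_s^*$ so that $\sigma$ acts as multiplication by some $\theta$. For $(d,s)\ne(3,2)$, the stabilizer of the vector $1$ in $\SL_d(s)$ is the derived group of the stabilizer of $\F_s^*$. So in every case under consideration it fixes $0\in\Z_n$. Hence there is an $\SL_d(s)$-equivariant map $\phi:\F_{s^d}^*\to\Z_n$ with $\phi(1)=0$. Conjugation by $\sigma$ and by $\theta$ agree on $T$, hence on $L$. For $w=g(1)$ and $c\in\F_s^*$, both $\phi(c)$ and $\phi(\theta)-1$ lie in $Z$, so
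\[
\phi(cw)=g(\phi(c))=\phi(w)+\phi(c),\qquad
\phi(\theta w)=\sigma g\sigma^{-1}(\phi(\theta))=\phi(w)+\phi(\theta).
\]
Since $\theta$ and $\F_s^*$ generate $\F_{s^d}^*$, the map $\phi$ is a homomorphism. Thus $L$ acts as in \eqref{eq:lin}, with $\Lambda=\phi(\F_s^*)$.

So $L$ is elementary if it is $M_{23}$ and $p=2$; if it is $\PSL_2(11)$ of degree $11$ and $p=3$; if it is $M_{11}$ with $|\Lambda|=2$ and $p=3$; or if it acts as in \eqref{eq:lin} and $p\mid s$.

\smallskip
\emph{Step 4: the remaining cases.}
For a character $\chi:Z\to\K^*$, let $M_\chi$ be the $b$-dimensional $X$-module of functions with $v(x+z)=\chi(z)v(x)$ for $z\in Z$. The module $\K^n$ has a filtration whose quotients are of this form. On $M_\chi$, the shift has a characteristic polynomial of the form $x^b-c$.

If $\chi(\Lambda)=1$, then $\chi$ extends to a character $\chi_{a_0}$ of $\Z_n$ that is trivial on $R_e$, and $M_\chi$ is $\chi_{a_0}$ times the permutation module $\K^b$. Its heart is irreducible by Fact~\ref{fact:heart} and Lemma~\ref{lem:cross}. On its other composition factors, $\sigma$ acts as $\xi^{-a_0}$. If $\chi(\Lambda)\ne1$, then $M_\chi$ is irreducible by the same two results. Here we use \eqref{eq:pfree}, which gives $p\ne2$ when $L$ is $\SL_3(2)$ or $M_{11}$ with $|\Lambda|=2$.

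Let $r\ne p$ be a prime divisor of $e$. Then $r$ divides each $a_0$ above. Summing over the composition factors of $C$, we see that on $\{a:r\nmid a\}$ the function $\delta$ is a sum of root-multiplicity functions of polynomials $x^b-c$. Such a function is invariant under $a\mapsto a+n'/\ell$ for every $\ell\mid b$ prime to $p$. Its values are divisible by $p$ if $p\mid b$. So (A) would hold for any prime $\ell\mid b$ with $r\ell\mid n$ and $r\ell\ne4$. Likewise, (B) would hold with $c=1$ if $p\ne2$ and $8\mid b$.

It follows that $b\ge5$ is a power of a single prime $\ell$, and that $e$ has no prime divisor other than $\ell$ and $p$. If $\ell\ne p$, then $\ell$ is odd and $\ell^2\nmid n$, so $e=b=\ell$ by \eqref{eq:pfree}. If $\ell=p$, then $e=b=p$ because (C) fails. In both cases $b$ is prime and $L=T\times1$. The heart is irreducible, so every slice is obvious and $A_b\times1\le G$. Since $L$ is subnormal in $G$, we conclude that $L=A_b\times1$.
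\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $L_1,\dots,L_\nu$ be the components of $G$. By Lemma~\ref{lem:comp} they are elementary, say with degrees $b_i$ and induced groups $T_i$. No $L_i$ is regular on an orbit, so no subgroup commuting with $L_i$ is transitive on a set containing an $L_i$-orbit and preserved by both. Two conjugate components are both normalized by $R$, so they have the same orbits. They must therefore coincide, and $L_i$ is normal in $G$.

The normal subgroup $C_G(L_i)$ is intransitive and contains $\sigma^{b_i}$. As $T_i$ is primitive, its orbits are the classes modulo $b_i$. Hence $G$ acts on $\Z_{b_i}$, with kernel $C_G(L_i)$. For $j\ne i$, the group $L_j$ is trivial on $\Z_{b_i}$ and transitive on $\Z_{b_j}$, so $\gcd(b_i,b_j)=1$.

Put $E=L_1\cdots L_\nu$ and $X=C_G(E)R$. The group $X$ has no components, since these would lie in $C_G(E)$ and be components of $G$. Let $g\in G$. On $\Z_{b_i}$, the image of $gRg^{-1}$ is $T_i$-conjugate to the translation group, by Sylow's theorem or by the conjugacy of Singer subgroups. After multiplying $g$ by an element of $E$, we may thus assume that $g\sigma g^{-1}$ is a translation on every $\Z_{b_i}$. By the Chinese remainder theorem, $g\sigma g^{-1}\in X$.

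If $X\le\AG(n)$, Lemma~\ref{lem:conj} gives $g\in\AG(n)$. Otherwise Lemma~\ref{lem:sol} provides an elementary group $Y'\times1\le X'\le C_G(E)$. The regular cyclic subgroups of $Y$ are conjugate under $Y'$. So after a further multiplication by an element of $Y'\times1$, we have $g\sigma g^{-1}\in\AG(n)$, and again $g\in\AG(n)$. The group $Y'\times1$ is normalized by $\PAst(C)$ and centralized by $E$, so it is normal in $G$. We add it to the list of the $L_i$, and the preceding paragraph applies to it as well. In both cases
\[
G=L_1\cdots L_\nu\PAst(C).
\]

The index of $\PAst(C)=N_G(R)$ is the number of conjugates of $R$ under $L_1\cdots L_\nu$. A product $l_1\cdots l_\nu$ normalizes $R$ exactly when each $l_i$ normalizes the translation group of $\Z_{b_i}$. So the index is $\prod\iota(L_i)$.

It remains to show that every elementary group $L\le G$, of degree $b$ say, lies in some $L_i$. The group $N=L_1\cdots L_\nu R$ is normal in $G$, so $L=[L,R]\le N$. If $\gcd(b,b_j)=1$, then $\sigma^b$ is a full cycle on $\Z_{b_j}$, and $L$ acts there by translations. If $\gcd(b,b_j)>1$, then $b\mid b_j$, because $L$ is primitive on $\Z_b$. This happens for at most one index $i$, and it does happen because $L\not\le R$. Hence $L\le L_iR$, and $L=[L,R]\le L_i$.
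\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency was proved in Section~\ref{sec:ex}. If $C$ is non-standard and (A), (B), (C) all fail, Theorem~\ref{thm:group} provides an elementary group preserving $C$. By Examples~\ref{ex:alt}--\ref{ex:lin}, one of (D), (E), (F) holds.
\end{proof}

\section{Application to irreducible cyclic codes}\label{sec:app}

A degenerate irreducible code is the $m$-fold repetition of a non-degenerate one $C'$, and its group is $S_m\wr\PAut(C')$; see \cite[Lemma 2.4]{FHLX}. So we consider non-degenerate irreducible codes, for which necessarily $p\nmid n$. Let $\psi:x\mapsto qx$.

In Table~\ref{tab}, $s$ is a power of $p$, and each choice of the parameters counts as a separate row. A row is \emph{admissible} for $(n,q)$ if $e\mid n$, $\gcd(b,n/e)=1$, and some power $y$ of $q$ satisfies
\[
y\equiv s\pmod e,\qquad y\equiv1\pmod{n/b}.
\]

\begin{table}[ht]
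\centering\small
\begin{tabular}{lllll}
\toprule
$L$ & conditions & $e$ & $b$ & $\iota(L)$\\
\midrule
$A_b$ & $b\ge5$ prime, $s=p$, $\ord_b(p)=b-1$ & $b$ & $b$ & $(b-2)!$\\
$M_{23}$ & $s=2$ & $23$ & $23$ & $40320$\\
$\PSL_2(11)$ & $s=3$, $n$ odd & $11$ & $11$ & $12$\\
$M_{11}$ & $s=3$ & $22$ & $11$ & $144$\\
$\SL_d(s)$ & $d\ge2$, $s^d>4$ & $s^d-1$ & $\frac{s^d-1}{s-1}$ & $\frac{|\GL_d(s)|}{d(s^d-1)}$\\[3pt]
$\PSL_2(s^2)$ & $s>2$ & $(s-1)(s^2+1)$ & $s^2+1$ & $\frac{s^4-s^2}{2}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Elementary groups of irreducible cyclic codes}\label{tab}
\end{table}

\begin{thm}\label{thm:irr}
Let $C$ be a non-degenerate irreducible cyclic code of length $n$ over $\F_q$. Let $\kappa$ be the largest divisor of $n$ with $\ord_n(q)=\kappa\ord_{n/\kappa}(q)$.
\begin{itemize}
\item[(1)] $\PAut(C)=\PAut(C')\wr S_\kappa$, where $C'$ is a non-degenerate irreducible cyclic code of length $n/\kappa$ whose corresponding divisor is $1$.
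\item[(2)] If $\kappa=1$, then $\PAut(C)=L_1\cdots L_\nu\la\sigma,\psi\ra$, of order $n\ord_n(q)\prod\iota(L_i)$. The $L_i$ are commuting normal subgroups, one for each admissible row whose $b$ does not properly divide the $b$ of another admissible row.
\end{itemize}
In particular, $C$ is non-standard if and only if either $\kappa>1$ and $n\ne4$, or $\kappa=1$ and some row is admissible.
\end{thm}
\begin{proof}
Choose $\xi$ so that $\delta$ is the indicator function of $\Gamma=\la q\ra\le\Z_n^*$. Then $\PAst(C)=\la\sigma,\psi\ra$.

(1) For $t\mid n$, the equation $\ord_n(q)=t\ord_{n/t}(q)$ says that $1+R_t\subseteq\Gamma$, or equivalently that $\Gamma+R_t=\Gamma$. This holds exactly when $C$ is closed under multiplication by functions of period $t$, that is, when $C$ is the direct sum of its restrictions to the classes modulo $t$. The finest decomposition of a code into summands with disjoint supports is unique, so $\PAut(C)$ permutes its parts. These parts are therefore the classes modulo $\kappa$, and (1) follows. If $\kappa>1$, the group contains $W(n/\kappa,\kappa)$, which is non-affine unless $n=4$. For $n=4$ the group is $S_2\wr S_2=\AG(4)$.

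(2) Let $\kappa=1$. Then (C) fails because $p\nmid n$. Also (A) and (B) fail, since each would make $\Gamma$ invariant under a nonzero translation. So Theorem~\ref{thm:group} applies. For a degree $b$, put $\Gamma_b=\Gamma\cap(1+R_b)$.

Condition (D) says that $\Gamma_b$ contains every element of $1+R_b$ not divisible by $b$. This is impossible for $b=4$, and for prime $b$ it is the admissibility of the first row. Condition (E) says that $\Gamma_b$ maps onto the group $\la p\ra$ of squares modulo $b$. If $p=3$ and $n$ is even, all elements of $\Gamma$ are odd, so the test for $M_{11}$ in Example~\ref{ex:golay} then holds as well. This gives the next three rows.

Consider (F), with $s=p^f$. Multiplication by $p$ preserves $\preceq$, and $\Gamma\le\la p\ra$. So (F) holds if and only if $u(\Gamma_b)$ contains every $v\preceq u(1)$. Viewed as strings of $fd$ digits in base $p$, all these $v$ must then be cyclic shifts of $u(1)$.

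Let $v_0\in[1,s-1]$ be congruent to $u(1)$ modulo $s-1$, with digits $c_0,\dots,c_{f-1}$. Let $V$ be the set of strings whose digits in the positions congruent to $j$ modulo $f$ sum to $c_j$, for every $j$. For $v\in V$, all the weights $\wt_s(p^iv)$ lie in $[1,s-1]$, so they are the least possible in the congruence class. Conversely, the weights determine these digit sums. Hence $V=\{v:v\preceq v_0\}$, and every $v\in V$ satisfies $v\preceq u(1)$.

A digit $c_j\ge2$ could be split between two positions, which would change the number of nonzero digits. So $(c_j)$ is the indicator of a set $J\subseteq\Z_f$, and $|V|=d^{|J|}$. A shift that takes $v_0$ into $V$ stabilizes $J$, so there are at most $d|J|$ such shifts. Hence either $|J|=1$, or $d=|J|=2$ and $J+f/2=J$.

Multiplying $u$ by a power of $p$ does not change $L$. So we may assume that $u(1)=1$, or that $d=2$, $s=s_0^2$ and $u(1)=1+s_0$. Then $V$ consists of the $s^iu(1)$ or of the $s_0^iu(1)$, respectively. The additive order $e$ of $u(1)$ is $s^d-1$ or $(s_0-1)(s_0^2+1)$. Such a homomorphism $u$ exists exactly when $e\mid n$, and it is injective on $R_b$ exactly when $\gcd(b,n/e)=1$. Finally, $V\subseteq u(\Gamma_b)$ exactly when some $y\in\Gamma_b$ is congruent modulo $e$ to $s$ or $s_0$, respectively. This gives the last two rows. For $s_0=2$ the group is $A_5$, which is already in the first row.

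Thus every admissible row gives an elementary subgroup of $\PAut(C)$, and every maximal one arises in this way. By the last paragraph of the proof of Theorem~\ref{thm:group}, the $b$ of each admissible row divides one of the pairwise coprime $b_i$. So it suffices to check that distinct admissible rows have distinct $b$.

In the last two rows, the $p$-part of $b-1$ is $s$ and $s^2$, respectively. Among them, only $\SL_2(s^2)$ and $\PSL_2(s^2)$ can therefore share a degree. If both were admissible, some $p^i$ would be congruent to $s=p^f$ modulo $s^2+1$ and to $1$ modulo $s^2-1$. Then $i\equiv f\pmod{4f}$ and $2f\mid i$, which is impossible. The Golay degrees do not occur in other rows of the same characteristic. In the last two rows $\ord_b(p)\le fd$ or $\ord_b(p)=4f$, so $\ord_b(p)<b-1$ except for $\SL_2(4)$. That group and $A_5$ are not both admissible, by the preceding computation with $s=2$.
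\end{proof}

For example, Theorem~\ref{thm:irr} gives groups of orders $1008$, $2880$ and $15840$ for $(n,q)=(21,2)$, $(20,3)$ and $(22,3)$. The case $\kappa>1$ is the equally-spaced family of \cite{FHLX}, and the pairs $(e,s)$ in Table~\ref{tab} correspond to its other four families. Admissibility expresses in two congruences the lift, extension and descent of \cite{FHLX2}.

By a result of Hollmann (see \cite{Ho} and \cite[Section 2.5]{FHLX}), $\PAut(C)$ is also the group of $\F_q$-linear maps of $\F_q(\xi)$ that preserve $\la\xi\ra$. So Theorem~\ref{thm:irr} determines this group too, which is the group that governs non-standard linear recurring sequence subgroups.

\section{Concluding remarks}

Theorem~\ref{thm:main} decides whether any given cyclic code over a finite field is standard, and Section~\ref{sec:ex} supplies a non-affine automorphism whenever there is one. Theorems~\ref{thm:group} and~\ref{thm:irr} give the full group for all codes outside the types (A)--(C) and for all irreducible codes.

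We have not determined the full group of a reducible code of type (A), (B) or (C). Generalized wreath products occur there, as they do for Schur rings over cyclic groups, so we expect the answer to be recursive. It would also be of interest to extend Theorem~\ref{thm:main} to monomial automorphisms and to constacyclic codes.

\end{document}
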